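# A short proof of the spherical CR uniformization of Dehn fillings of $s782$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Xie showed that, for $n\ge5$, the complex hyperbolic $(4,4,n)$ triangle group with $I_1I_3I_2I_3$ parabolic is discrete and faithful, and that its even subgroup uniformizes an explicit Dehn filling of the census manifold $s782$. We give a short proof that is uniform in $n$ and can be checked by hand. Discreteness follows from one sum-of-squares identity and an induction on word length. The filling slope is read off from the argument of a real-linear function.

## 1. Introduction

Fix $n\ge5$. Let $I_1,I_2,I_3\in\mathrm{PU}(2,1)$ be complex reflections of order two. Assume that the mirrors of $I_1$ and $I_2$ meet at angle $\pi/n$, and that both meet the mirror of $I_3$ at angle $\pi/4$. These reflections define a representation $\rho$ of the Coxeter triangle group $T_{4,4,n}$. Let $\Sigma=\langle I_1I_2,I_2I_3\rangle$ be the even subgroup of the image.

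SnapPy describes the two-cusped manifold $s782$, and the meridian and longitude of its second cusp, by
$$\pi_1(s782)=\langle \mathsf a,\mathsf b,\mathsf c\mid \mathsf a^2\mathsf c\mathsf b^4\mathsf c,\ \mathsf{abc}\mathsf a^{-1}\mathsf b^{-1}\mathsf c^{-1}\rangle,\qquad \mathsf m=\mathsf{bc},\quad \mathsf l=\mathsf{ba}.$$
These are the census data recorded in [MX, §1]. They define the slope below, and they are all that we use about $s782$.

**Theorem** (Ma–Xie [MX]). *Suppose that $I_1I_3I_2I_3$ is parabolic. Then:*

(i) *$\rho$ is discrete and faithful.*

(ii) *Let $\Omega\subset S^3$ be the domain of discontinuity. Then $M=\Omega/\Sigma$ is a one-cusped hyperbolic 3-manifold, homeomorphic to the Dehn filling of $s782$ along $(n-1)\mathsf m+\mathsf l$.*

**Previous work.** Part (i) is a case of a conjecture of Schwartz [Sc]. For the $(3,3,n)$ groups, discreteness is due to Parker, Wang and Xie [PWX], and the manifolds at infinity were identified by Acosta [A]. Jiang, Wang and Xie [JWX] treated the $(4,4,\infty)$ groups and uniformized $s782$ itself.

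The only proof of the Theorem that we know is that of [MX]. It studies the pairwise intersections of $4n$ bisectors through long two-variable estimates, some checked with numerical and Gröbner basis methods. These estimates are written out for $n\ge7$. It then applies the Poincaré polyhedron theorem, compares the result with the Ford domain of [JWX], and finds the filling slope by an argument from [A].

**What is new.** We use the same Dirichlet domain and the same symmetries as [MX], but a different proof.

1. The bisector estimates are replaced by one identity and a look at a Gram matrix (§3), for all $n\ge5$ at once.
2. The Poincaré polyhedron theorem is replaced by a short induction in a right-angled Coxeter group (§4).
3. The case $n=\infty$ is not used. The function $\arg(z_1-\bar z_2)$ gives both the topology of the tile at infinity and the slope (§§5–6).

The proof also shows that $M$ fibres over the circle with fibre a twice-punctured torus, which is how we obtain hyperbolicity. Remark 4 extends (i) to Schwartz's conjecture for all $(4,4,n)$ groups with $n\ge5$. Sum-of-squares identities were recently used, in a different construction, by Gongopadhyay and Pratoussevitch [GP] for ideal triangle groups.

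We use basic complex hyperbolic geometry [G], basic facts on Coxeter groups [D], and standard theorems on 3-manifolds [AFW]. We also use two general facts.

- **(F1)** A surjective submersion whose fibres are all diffeomorphic to $\mathbb R^k$ is a fibre bundle [Me].
- **(F2)** The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is semialgebraic [B]. In particular it is a finite polyhedron.

## 2. The group

Let $\mathbb B\subset\mathbb C^2$ be the closed unit ball. A point $z$ lifts to $Z=(z,1)\in\mathbb C^{2,1}$, where the Hermitian form is $\mathrm{diag}(1,1,-1)$. Put
$$\theta=\frac\pi n,\quad \zeta=e^{i\theta},\quad c=\cos\theta,\quad s=\sin\theta,\quad \kappa=\frac{c^2}{s^2},\quad N=1+\frac2\kappa=\frac{2-c^2}{c^2}.$$
The hypothesis $n\ge5$ says that $2c^2>1$. Since $N>1/c$, there are numbers $0<\alpha<\beta$ with
$$\alpha^2+\beta^2=N,\qquad 2\alpha\beta=1/c .$$
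For $j\in\mathbb Z/2n$ put
$$v_j=\begin{cases}(\alpha\zeta^j,\ \beta\zeta^{-j})&j\text{ even},\\ (\beta\zeta^j,\ \alpha\zeta^{-j})&j\text{ odd},\end{cases}\qquad e_j=\sqrt{\kappa/2}\,(v_j,1).$$
Then $\langle e_j,e_j\rangle=1$ and $\langle e_j,e_{j+1}\rangle=0$.

The number $\gamma_k=\operatorname{Re}\langle e_j,e_{j+k}\rangle$ equals $\frac\kappa2(N\cos k\theta-1)$ for even $k$, and $\frac\kappa2(c^{-1}\cos k\theta-1)$ for odd $k$. On each parity class it decreases for $0\le k\le n$. Since $\gamma_4=1-4c^2(1+s^2)<-2c^2$, we have
$$\gamma_2=-s^2,\qquad \gamma_3=-2c^2,\qquad \gamma_k\le-2c^2<-1\quad(3\le k\le n).\tag{1}$$

Let $r_j$ be the reflection $Z\mapsto Z-2\langle Z,e_j\rangle e_j$. The antiholomorphic isometries
$$\iota(z)=\bar z,\qquad \tau(z)=(\zeta\bar z_2,\ \bar\zeta\bar z_1)$$
send $v_j$ to $v_{-j}$ and to $v_{j+1}$ respectively. "By symmetry" will always refer to the group they generate. Put
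$$I_1=\tau\iota,\qquad I_2=\iota\tau,\qquad I_3=r_0,\qquad A=I_1I_2=\tau^2=\mathrm{diag}(\zeta^2,\zeta^{-2}).$$

**Lemma 1.** *Up to a holomorphic or antiholomorphic isometry, these are the reflections of the Theorem.*

*Proof.* For any triple with the given angles, choose unit polar vectors with $\langle\nu_1,\nu_3\rangle=\langle\nu_2,\nu_3\rangle=1/\sqrt2$. Then $\lambda=\langle\nu_1,\nu_2\rangle$ has modulus $c$, and the Gram determinant is $\operatorname{Re}\lambda-c^2$.

The polar vectors $\nu_1$ and $\nu_2-\sqrt2\nu_3$ of $I_1$ and $I_3I_2I_3$ have product $\lambda-1$. So $I_1I_3I_2I_3$ is parabolic exactly when $|\lambda-1|=1$, that is, when $\operatorname{Re}\lambda=c^2/2$. This determines the nonsingular Gram matrix up to complex conjugation.

Our triple has polar vectors $(e_0-e_1)/\sqrt2$, $(e_0-e_{-1})/\sqrt2$ and $e_0$. Hence $\lambda=\frac12(1+\langle e_1,e_{-1}\rangle)$. The formula for $A$ gives $|\lambda|=c$, and (1) gives $\operatorname{Re}\lambda=c^2/2$. ∎

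In the real hyperbolic plane, the $2n$ triangles around the vertex of angle $\pi/n$ form a right-angled $2n$-gon. Hence $T_{4,4,n}=W\rtimes H$, where
$$W=\langle r_j\ (j\in\mathbb Z/2n)\mid r_j^2,\ (r_jr_{j+1})^2\rangle$$
and $H$ is dihedral of order $2n$. The group $H$ acts faithfully as $\langle I_1,I_2\rangle$ and fixes $0$. We regard $W$ as an abstract group acting through the reflections $r_j$.

A *clique* is a set $\{j\}$ or $\{j,j+1\}$ of indices. For a clique $J$ define
$$x_j(z)=\kappa(1-z\cdot\bar v_j),\qquad x_J=\sum_{j\in J}x_j,\qquad r_J=\prod_{j\in J}r_j .$$
Since $x_j=-\sqrt{2\kappa}\,\langle Z,e_j\rangle$, the last coordinate of $r_JZ$ is $1+x_J(z)$. Put
$$F_J=|1+x_J|^2-1,\qquad B_J=\{z\in\mathbb B:F_J\le0\},\qquad D=\{z\in\mathbb B: F_J\ge0\text{ for all }J\}.$$

The fixed point $p$ of $I_1I_3I_2I_3$ is the common ideal point of the mirrors of $I_1$ and $I_3I_2I_3$. It is therefore given by $x_1=x_0=-x_{-1}$. As $I_1p=p$, we also have $x_2(p)=x_{-1}(p)$. So $(p,1)$ is orthogonal to $e_{-1}+e_0+e_1+e_2$, which is null by (1). Orthogonal null vectors are proportional, so
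$$p=\tfrac14(v_{-1}+v_0+v_1+v_2),\qquad x_0(p)=x_1(p)=-\bar\lambda .\tag{2}$$
It follows that $F_0=F_1=F_{-1,0}=F_{1,2}=0$ and $F_{0,1}>0$ at $p$. Also
$$\operatorname{Im}x_1(p)=\tfrac\kappa4(\beta^2-\alpha^2)\sin2\theta>0.$$

Both $r_0p$ and $\bar p=\tau^{-1}p$ satisfy $x_{-1}=x_0=-x_1$, so they coincide. Conjugating by $\tau$, we get
$$r_0p=\bar p,\qquad r_1p=\tau p,\qquad r_2r_1p=\tau^2p.\tag{3}$$
We call the points $\tau^jp$ the *cusps*. They are parabolic fixed points of $\Sigma$.

## 3. One identity

**Lemma 2.** *The following statements, and their images under symmetries, hold on $\mathbb B$.*

(a) $F_{-1}+F_1>0$ *and* $F_{-1,0}+F_{0,1}>2F_0$.

(b) $F_{-1,0}+F_1\ge F_0$ *and* $F_{-1,0}+F_{1,2}\ge0$. *In each, equality holds only at $p$.*

(c) *If the cliques $J$ and $K$ are at cyclic distance at least $2$, then $B_J\cap B_K=\emptyset$.*

*Proof.* Put $\sigma=\frac12(x_1+x_{-1})$, $\delta=\frac12(x_1-x_{-1})$ and
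$$\Pi=(2+2/\kappa)|\sigma|^2+2\kappa(1-|z|^2)\ \ge 0 .$$
The identity is
$$\boxed{\,F_{-1}+F_1=|x_0-\sigma|^2+|\delta|^2+\Pi .\,}\tag{4}$$
Its left side is $4\operatorname{Re}\sigma+2|\sigma|^2+2|\delta|^2$. So (4) says that $2\kappa|z|^2=|x_0-\sigma|^2-|\delta|^2+\frac2\kappa|\kappa-\sigma|^2$. After division by $\kappa^2$, this reads
$$(N-1)|z|^2=|(\alpha-c\beta)z_1+(\beta-c\alpha)z_2|^2-s^2|\beta z_1-\alpha z_2|^2+2s^2|\beta z_1+\alpha z_2|^2 .$$
On the right, $|z_1|^2$ and $|z_2|^2$ both have coefficient $N-2c\alpha\beta=N-1$. The coefficient of $2\operatorname{Re}(z_1\bar z_2)$ is $(4-2c^2)\alpha\beta-cN=0$. This proves (4).

Since $F_{0,\pm1}=F_0+F_{\pm1}+2\operatorname{Re}(x_0\bar x_{\pm1})$, identity (4) gives
$$F_{-1,0}+F_{0,1}-2F_0=|x_0+\sigma|^2+|\delta|^2+\Pi,$$
$$F_{-1,0}+F_1-F_0=|x_0-\delta|^2+|\sigma|^2+\Pi .$$
The functions $x_0,\sigma,\delta$ have no common zero, because $e_{-1},e_0,e_1$ is a basis. This proves (a).

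The equations $\sigma=0$, $x_0=\delta$ define $p$, which proves the first half of (b). Adding its image under $I_1$, namely $F_{1,2}+F_0\ge F_1$, gives the second half.

For (c), two singletons at distance $2$ are covered by (a). In the other cases consider $\sum_{j\in J\cup K}e_j$. At most one pair in $J\times K$ is at distance $2$. By (1), the Hermitian square of this vector is at most
$$2-4c^2,\qquad 3-2s^2-4c^2=1-2c^2,\qquad\text{or}\qquad 4-12c^2,$$
according as $|J\cup K|$ is $2$, $3$ or $4$. All three numbers are negative. So the barycentre of the $v_j$, $j\in J\cup K$, lies in the open ball, and $\operatorname{Re}(x_J+x_K)>0$ on $\mathbb B$. But $\operatorname{Re}x_J\le0$ on $B_J$ and $\operatorname{Re}x_K\le0$ on $B_K$. ∎

## 4. Discreteness

For $z\in\mathbb B$ and $g\in W$, let $f_z(g)$ be the squared modulus of the last coordinate of $g^{-1}Z$. Then $f_z(1)=1$ and
$$f_z(g)=\frac{|1-z\cdot\overline{g(0)}|^2}{1-|g(0)|^2},\qquad f_z(gr_J)=f_z(g)\bigl(1+F_J(g^{-1}z)\bigr).\tag{5}$$
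For fixed $z$ in the open ball, $f_z(g)$ is an increasing function of the distance from $z$ to $g(0)$.

**Proposition 3.** *Let $z\in D$ not be a cusp, and let $1\neq g\in W$. Then $f_z(g)\ge1$, with equality only if $g=r_J$ for a clique $J$.*

*Proof.* Let $\operatorname{Des}(g)$ be the set of $j$ such that $gr_j$ is shorter than $g$. This set $J$ is a clique, and $g=g'r_J$, where lengths add and $\operatorname{Des}(g')\cap J=\emptyset$ [D, Ch. 4]. If $J=\{j\}$, then moreover $j\pm1\notin\operatorname{Des}(g')$, since $r_{j\pm1}$ commutes with $r_j$.

It suffices to prove the following claim, which we do by induction on length.

*For each $g\ne1$ there is a clique $K\subset\operatorname{Des}(g)$ with $f_z(gr_K)\le f_z(g)$, and equality holds only if $g=r_K$.*

Write $g=g'r_J$ as above. If $g'=1$, then $J$ works, because $z\in D$. Otherwise let $K$ be the clique that the claim provides for $g'$. Put $z'=g'^{-1}z$, so that $F_K(z')\le0$. If $F_J(z')>0$, then $J$ works for $g$.

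Suppose instead that $z'\in B_J\cap B_K$. By Lemma 2(c), the disjoint cliques $J$ and $K$ are adjacent, so $|J|=2$. By symmetry we may take $J=\{-1,0\}$, and $K=\{1\}$ or $\{1,2\}$.

If $z'=p$, then $F_K(z')=0$. So $g'=r_K$, and $z=r_Kp$ is a cusp by (3). Hence $z'\ne p$. Now Lemma 2(b) excludes $K=\{1,2\}$, and for $K=\{1\}$ it gives $F_{-1,0}(z')>F_0(z')$. This says that $f_z(g)>f_z(g'r_0)=f_z(gr_{-1})$, so the clique $\{-1\}$ works. ∎

**Proof of (i).** The set $U$ of points of the open ball where all $F_J>0$ is a neighbourhood of $0$. By Proposition 3, each point of $U$ is strictly closer to $0$ than to $g(0)$, for every $g\in W\setminus\{1\}$. In particular $g(0)\notin U$. So the only elements of $W\rtimes H$ that send $0$ into $U$ are those of the finite group $H$, which acts faithfully. ∎

**Remark 4.** The same proof works when $I_1I_3I_2I_3$ is loxodromic. Take $1/c\le N<(2-c^2)/c^2$ and $\kappa=2/(N-1)$, allowing $\alpha=\beta$. Then $\operatorname{Re}\lambda=1-Ns^2/(N-1)$ covers the whole loxodromic range $[-c,c^2/2)$. The numbers $\gamma_k$ can only decrease, and the right side of (4) gains the term $(2-c^2-Nc^2)s^{-2}|\delta|^2$. So Lemma 2 holds with strict inequalities, and Proposition 3 holds with no exceptional points.

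Conversely, an element of infinite order cannot be elliptic in a discrete faithful representation. Hence, for $n\ge5$, *a $(4,4,n)$ representation is discrete and faithful if and only if $I_1I_3I_2I_3$ is not elliptic.*

Let $\Delta=D\cap S^3$, and let $\Delta^*$ be $\Delta$ with the cusps removed.

**Corollary 5.** *The tiles $g\Delta^*$, $g\in W$, form a locally finite cover of $\Omega$. The only other tiles meeting $\Delta^*$ are the $r_J\Delta^*$, and they meet it where $F_J=0$.*

*Proof.* If $z\in\Omega$, then $f_z$ is proper by (5). It has a minimum at some $g$, and then $g^{-1}z\in\Delta$. Cusps are limit points, so $z\in g\Delta^*$.

Conversely, let $z\in\Delta^*$. By Proposition 3, the set $\mathcal M$ on which $f_z$ is minimal consists of $1$ and the $r_J$ with $F_J(z)=0$. For $z'\in\mathbb B$ near $z$, we still have $f_{z'}(gr_K)>f_{z'}(g)$ whenever $g\in\mathcal M$ and $gr_K\notin\mathcal M$. So if $g$ minimizes $f_{z'}$ on $\mathcal M$, then $z'\in gD$.

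Thus finitely many sets $gD$ cover a neighbourhood of $z$. Each contains only one point of the orbit of $0$, so $z\in\Omega$. The description of $\mathcal M$ gives the last assertion, and local finiteness follows. ∎

## 5. The tile at infinity

Let $\mathcal S_J=S^3\cap\{F_J=0\}$. This is the boundary of a bisector, so it is a smooth 2-sphere. Lemma 2 has the following consequences.

- At a point of $\Delta^*$, all cliques with $F_J=0$ lie in a single pair $\{j,j+1\}$.
- On $\mathcal S_{0,1}$, the set $\Delta$ is defined by $F_0,F_1\ge0$ alone.
- On $\mathcal S_0$, the set $\Delta$ is defined by $F_{\pm1},F_{0,\pm1}\ge0$ alone. The only cusps on $\mathcal S_0$ are $p$ and $\bar p$.

### 5.1. Edges

Complete $-e_0,-e_1$ to an orthonormal basis of $\mathbb C^{2,1}$. This gives ball coordinates
$$w_j=\frac{x_j}{a(2+x_0+x_1)}\quad(j=0,1),\qquad a=\frac c{\sqrt2}.$$
In them $r_j$ changes the sign of $w_j$, and $I_1$ exchanges $w_0$ and $w_1$. So $S=I_1r_0\in\Sigma$ is the map $(w_0,w_1)\mapsto(w_1,-w_0)$. Up to a common positive factor, $F_0$, $F_1$ and $F_{0,1}$ are
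$$\operatorname{Re}(w_0-aw_0\bar w_1),\qquad \operatorname{Re}(w_1-aw_0\bar w_1),\qquad \operatorname{Re}(w_0+w_1).$$
Their common zeros on $S^3$ are
$$V_0=(0,i),\qquad V_1=(i,0),\qquad V_2=(0,-i),\qquad V_3=(-i,0).$$
At these points the three functions are local coordinates. Also $SV_k=V_{k+1}$, with indices mod $4$.

On $\mathcal S_{0,1}$ write $w=(h,-h)+i\sqrt{1-2h^2}\,(\cos\psi,\sin\psi)$ with $h$ real. The conditions $F_0,F_1\ge0$ become
$$-\sin2\psi\ \ge\ \frac{|h|-ah^2}{a(\frac12-h^2)} .$$
As a function of $|h|\in[0,1/\sqrt2)$, the right side increases from $0$ to $\infty$ with positive derivative. So $\Delta\cap\mathcal S_{0,1}$ consists of two *bigons*, exchanged by $S^2=r_0r_1$. One has vertices $V_1,V_2$ and lies in $\operatorname{Im}w_1\le0$. The other has vertices $V_3,V_0$ and lies in $\operatorname{Im}w_1\ge0$. Each has one side in $\mathcal S_0$ and one in $\mathcal S_1$.

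Now apply $r_0$ to the two sides in $\mathcal S_0$. This shows that $\{F_0=F_1=0\le F_{0,1}\}$ consists of two arcs, $V_0V_1$ and $V_2V_3$. Since $\operatorname{Im}x_1(p)>0$, we have $\operatorname{Im}w_1(p)>0$, so $p$ lies on $V_0V_1$. All these intersections are transverse, so $\Delta^*$ is a manifold with corners.

### 5.2. Faces

By §5.1, the zero set of $\min(F_1,F_{0,1})$ on $\mathcal S_0$ is a Jordan curve $Y_0=V_0V_1V_2V_3$. This function changes sign near $V_0$. So the set $E\subset\mathcal S_0$ where it is $\le0$ is a closed disc bounded by $Y_0$. We have $r_0E=E$, and $E\cap\iota E=\{p,\bar p\}$ by Lemma 2(a),(b).

The antiholomorphic involution $r_0\iota$ exchanges $0$ and $r_0(0)$. Its fixed set in $S^3$ is therefore a circle $R\subset\mathcal S_0$, and it acts on $\mathcal S_0$ as a reflection in $R$. It fixes $p$ and $\bar p$, and it exchanges $E$ and $\iota E$. Hence $E$ lies on one side of $R$ and touches $R$ only at $p$ and $\bar p$.

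So each of the two arcs of $Y_0$ between $p$ and $\bar p$ bounds, together with an arc of $R$, a disc outside $E$. Doubling these discs across $R$ shows that $\Delta\cap\mathcal S_0$ is a union of two closed discs $Q_0\ni V_0$ and $O_0\ni V_1,V_2,V_3$, which meet only at $p$ and $\bar p$. Each is invariant under $r_0\iota$. Each is also invariant under $r_0$, which fixes $V_0$.

Since $S=\tau\iota r_0$, we may put $Q_1=SQ_0=\tau Q_0$ and $O_1=SO_0=\tau O_0$. The curve $Y_1=SY_0$ differs from $Y_0$ only in using the other side of each bigon. In cyclic order,
$$Y_0:\ \ \bar p\ \underbrace{V_0}_{Q_0}\ p\ \underbrace{V_1\ V_2\ V_3}_{O_0}\ \bar p,\qquad\qquad Y_1:\ \ p\ \underbrace{V_1}_{Q_1}\ \tau p\ \underbrace{V_2\ V_3\ V_0}_{O_1}\ p.\tag{6}$$

### 5.3. An angle function

Put $\eta(z)=z_1-\bar z_2$. Then $\eta\circ\iota=\bar\eta$ and $\eta\circ\tau=-\zeta\eta$.

**Lemma 6.** *The function $\eta$ has no zero on $\Delta$, and $\arg\eta:\Delta^*\to\mathbb R/2\pi\mathbb Z$ is a homotopy equivalence.*

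*Proof.* First, each set $B_J^\infty=B_J\cap S^3$ is spherically convex. Indeed, put $u=r_J(0)$. By (5), $B_J$ is the convex set
$$|u|^2+|z\cdot\bar u|^2\le2\operatorname{Re}(z\cdot\bar u),$$
and it misses $0$. For $|z|=1$ and $0<t\le1$ we have $|u|^2+|z\cdot\bar u|^2\le t^{-1}|u|^2+t|z\cdot\bar u|^2$. So $tz\in B_J$ implies $z\in B_J$, and $B_J^\infty$ is the radial projection of $B_J$.

Next, let $C$ be the great circle $\{\eta=0\}$, and let $y=(e^{i\theta/2},e^{-i\theta/2})/\sqrt2\in C$. Then $x_0(y)=x_1(y)=\kappa(1-\xi)$, where $\xi=(\alpha e^{i\theta/2}+\beta e^{-i\theta/2})/\sqrt2$. We have
$$|\xi|=\frac1c,\qquad |\operatorname{Im}\xi|=\frac{(1-c)\sqrt{2+c}}{2c}<\frac{1-c}{c}<\frac{1-c^2}{c(1+c^2)} .$$
Thus $\operatorname{Re}\xi>2/(1+c^2)$, and
$$2F_0(y)=2F_1(y)\le F_{0,1}(y)=\frac{4\kappa}{s^2}\bigl(2-(1+c^2)\operatorname{Re}\xi\bigr)<0 .$$
The points $\tau^jy$ are equally spaced on $C$. By convexity, the interiors of the $B_j^\infty$ cover $C$. So $C$ misses $\Delta$.

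Now let $P$ be a closed hemisphere $\{z\in S^3:\eta\in e^{i\vartheta}[0,\infty)\}$. Its boundary is $C$. The convex sets $B_j^\infty\cap P$ form a cyclic chain in which only neighbours meet, and so do the arcs $B_j^\infty\cap C$. Hence the inclusion of $C$ in $P\cap\bigcup_jB_j^\infty$ is a homotopy equivalence.

By Lemma 2, $B^\infty_{j,j+1}$ meets the other sets $B_K^\infty$ only inside $B_j^\infty\cup B^\infty_{j+1}$. So the convex set $B^\infty_{j,j+1}\cap P$ is attached to the rest along a set that is star-shaped about $\tau^jy$. Therefore the inclusion of $C$ in $X=P\cap\bigcup_JB_J^\infty$ is also a homotopy equivalence. By Alexander duality in the 2-sphere $P/C$, the set $P\setminus X$ is an open disc.

These discs are the fibres of the submersion $\arg\eta$ on the interior of $\Delta^*$. Now apply (F1). ∎

**Lemma 7.** *Along a path in $Q_0$ from $\bar p$ to $p$, the function $\arg\eta$ changes by $\theta-\pi$. Along the loop $Y_0$, oriented as in (6), it changes by $-2\pi$.*

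*Proof.* By (2), $\eta(p)=\frac c2(\alpha-\beta)(\zeta-1)$. This has argument $(\theta-\pi)/2$, and $\eta(\bar p)$ is its conjugate. Since $Q_0$ and $O_0$ are discs, we may compute along $R$.

We first find where $\eta$ is real on $R$. Suppose that $z\in R$ is not real. Then the complex line through $z$ and $\bar z=r_0z$ contains $v_0$. If $\operatorname{Im}\eta=\operatorname{Im}(z_1+z_2)$ vanished at $z$, then $z_1+z_2$ would be constant on this line, with value $\alpha+\beta>\sqrt2$. This is impossible at a point of $S^3$.

So $\eta$ is real on $R$ only at the two real points of $R$. These lie on the mirror $x_0=0$, and they are
$$z^\pm=\frac1N\Bigl((\alpha,\beta)\pm\sqrt{N-1}\,(\beta,-\alpha)\Bigr).$$
Since $(\beta-\alpha)^2<N-1$, the number $\eta(z^\pm)$ has sign $\pm$. Each of the two arcs of $R$ between $p$ and $\bar p$ contains one of these points, because $\operatorname{Im}\eta$ changes sign along it.

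Both points lie on the half-circle $\{w_0=0,\ \operatorname{Re}w_1\ge0\}$. Since $\operatorname{Im}x_1(z^\pm)=\pm\kappa s\sqrt{N-1}$, the number $\operatorname{Im}w_1(z^\pm)$ has sign $\pm$. So the open subarc from $V_0=(0,i)$ to $z^+$ misses both $E$ and $R$. Hence $z^+\in Q_0$ and $z^-\in O_0$.

Thus $\eta$ avoids the negative real axis on $R\cap Q_0$, and avoids the positive real axis on $R\cap O_0$. Its argument changes by $\theta-\pi$ from $\bar p$ to $p$ along the first arc, and by $-\theta-\pi$ back along the second. ∎

## 6. The fundamental group

**Proposition 8.** *Both $M$ and the Dehn filling in the Theorem have fundamental group*
$$G=\bigl\langle\, b,m\ \big|\ (b^{-1}m^{1-n})^2\,b^{-1}m\,b^3m\,\bigr\rangle .$$

*Proof.* For the filling, change generators to $b=\mathsf b$, $m=\mathsf{bc}$, $l=\mathsf{ba}$. The relations of $s782$ become $(b^{-1}l)^2b^{-1}mb^3m=1$ and $lm=ml$. The filling adds $l=m^{1-n}$, which gives $G$.

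Now consider $M$. Every torsion element of $\Sigma$ is conjugate to a power of $A$, $S$ or $\iota S\iota$. Nontrivial powers of these have no fixed point on $S^3$, so $M$ is a manifold. The group $\Sigma$ is transitive on tiles, with stabilizer $\langle A\rangle$. By Corollary 5, $M$ is obtained from $\Delta^*/\langle A\rangle$ by gluing four pairs of simply connected faces:

- $Q_0$ to $Q_1$, and $O_0$ to $O_1$, by $S$;
- the two bigons in $\mathcal S_{0,1}$, by $S^2$;
- the two bigons in $\mathcal S_{1,2}$, by $\tau S^2\tau^{-1}$.

Let $\tilde\Delta$ be the set of pairs $(z,\vartheta)$, where $z\in\Delta$ and $\vartheta\in\mathbb R$ is a value of $\arg\eta(z)$. By Lemma 6, its part over $\Delta^*$ is the universal cover of $\Delta^*/\langle A\rangle$. The deck group is generated by
$$m(z,\vartheta)=(Az,\ \vartheta+2\theta).$$
Put $\mu=m^{-n}$, which is the shift $\vartheta\mapsto\vartheta-2\pi$.

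By van Kampen's theorem, $\pi_1M$ is generated by $m$ and one lift of each gluing map. There is one relation for each edge cycle, found by following a lifted edge until it returns to itself.

Lift $Y_0$ to a line with successive vertices $\tilde V_k$, $k\in\mathbb Z$. By Lemma 7, $\tilde V_{k+4}=\mu\tilde V_k$. Since the bigons are discs, $Y_1$ lifts to a line through the same vertices. Following (6), choose the lifted faces
$$\tilde Q_0\ni\tilde V_0,\qquad \tilde Q_1\ni\tilde V_1,\qquad \tilde O_0\ni\tilde V_1,\tilde V_2,\tilde V_3,\qquad \tilde O_1\ni\tilde V_2,\tilde V_3,\tilde V_4 .$$
Let $q:\tilde Q_0\to\tilde Q_1$ and $b:\tilde O_0\to\tilde O_1$ be the lifts of $S$. Let $d$ be the lift of $S^2$ from the bigon $\tilde V_1\tilde V_2$ to the bigon $\tilde V_3\tilde V_4$.

The cusps cut the six arcs of $Y_0\cup Y_1$ into nine edges, which form three cycles. We follow one endpoint of an edge from each cycle.

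| Edge of $Y_0$ | Path of its endpoint | Relation |
|---|---|---|
| $V_1V_2$ | $\tilde V_1\xrightarrow{b}\tilde V_2\xrightarrow{b}\tilde V_3\xrightarrow{d^{-1}}\tilde V_1$ | $d=b^2$ |
| $\bar pV_0$ | $\tilde V_0\xrightarrow{q}\tilde V_1\xrightarrow{b}\tilde V_2\xrightarrow{d}\mu\tilde V_0$ | $dbq=\mu$ |
| $V_0p$ | $\tilde V_0\xrightarrow{q}\tilde V_1\xrightarrow{d}\tilde V_3\xrightarrow{b}\mu\tilde V_0$ | $bdq=\mu$ |

Eliminating $d$ leaves the single relation
$$b^3q=\mu.\tag{7}$$

The other bigon pairing and the remaining edge cycles are the images of these under $\tau$. Lift $\tau$ to
$$\tilde\tau(z,\vartheta)=(\tau z,\ \vartheta+\theta-\pi).$$
This map commutes with $m$, and its square is $l:=m\mu=m^{1-n}$.

By Lemma 7, $\tilde\tau$ sends the lift of $\bar p$ just before $\tilde V_0$ to the lift of $p$ just after $\tilde V_0$. It does the same at $\tilde V_4$. By (6), this gives $\tilde\tau\tilde Q_0=\tilde Q_1$ and $\tilde\tau\tilde O_0=\tilde O_1$. Since $\tau S\tau^{-1}=AS^{-1}$, it follows that
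$$\tilde\tau q\tilde\tau^{-1}=lq^{-1},\qquad \tilde\tau b\tilde\tau^{-1}=lb^{-1}.$$
So the remaining cycles eliminate the second bigon generator and leave
$$(lb^{-1})^3\,lq^{-1}=\mu.\tag{8}$$

Substitute $q^{-1}=\mu^{-1}b^3$ from (7), and use $\mu^{-1}l=m$. Relation (8) becomes $m\,(b^{-1}l)^2\,b^{-1}m\,b^3=1$, which is the relation of $G$. ∎

## 7. Identifying the manifold

**Lemma 9.** *$M$ is the interior of a compact orientable irreducible 3-manifold.*

*Proof.* The group $\Sigma$ preserves the orientation of $S^3$. The one-point compactification of $M$ is obtained from $\Delta$ by finitely many semialgebraic identifications, with all cusps sent to one point. By (F2) it is a finite polyhedron. Removing an open cone neighbourhood of the added point leaves a compact manifold whose interior is homeomorphic to $M$.

The group $W$ acts properly and cocompactly on the hyperbolic plane, so its Cayley graph has one end. Map this graph to the ball by $g\mapsto g(0)$, with geodesic edges. The limit set is the nested intersection of the closures of the images of connected neighbourhoods of the end, so it is connected. By Alexander's theorem, every smooth sphere in $\Omega$ then bounds a ball in $\Omega$. A manifold covered by an irreducible manifold is irreducible. ∎

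**Lemma 10.** *A compact orientable irreducible 3-manifold with fundamental group $G$ fibres over the circle with fibre a twice-holed torus. Its interior is hyperbolic of finite volume, with one cusp.*

*Proof.* Map $G$ onto $\mathbb Z$ by $b\mapsto1$, $m\mapsto0$. By Reidemeister–Schreier rewriting, the kernel has generators $m_k=b^kmb^{-k}$ and relations
$$m_k\,m_{k+3}=m_{k+1}^{\,n-1}\,m_{k+2}^{\,n-1}\qquad(k\in\mathbb Z).$$
So it is free on $m_0,m_1,m_2$. By Stallings' fibration theorem [St], the manifold fibres over the circle, and this kernel is the fundamental group of the fibre $\Phi$.

The monodromy $\phi$ acts on $H_1(\Phi)=\mathbb Z^3$ by $m_k\mapsto m_{k+1}$, with characteristic polynomial
$$(t+1)(t^2-nt+1).$$
This action has infinite order. Hence $\phi$ is not periodic and $\Phi$ is not planar, so $\Phi$ is a twice-holed torus. The class $\partial$ of a boundary circle is primitive and is sent to $\pm\partial$. So $\partial=\pm(m_0-nm_1+m_2)$ and $\phi\partial=-\partial$. Thus $\phi$ exchanges the two boundary circles, and the 3-manifold has one boundary torus.

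Suppose that $\phi$ is reducible. A nonseparating reducing curve would give a nonzero periodic class in $H_1(\Phi)/\mathbb Z\partial$. This is impossible, since the characteristic polynomial there is $t^2-nt+1$. So $\phi$ preserves a curve that cuts off a one-holed torus. This gives an invariant splitting $H_1(\Phi)=L\oplus\mathbb Z\partial$, with $\phi^2-n\phi+1=0$ on $L$.

Define $\chi:H_1(\Phi)\to\mathbb Z$ by $\chi(m_k)=(-1)^k$. It is onto, and $\chi\circ\phi=-\chi$. Hence $(n+2)\chi=0$ on $L$, so $\chi(L)=0$. But $\chi(\partial)=\pm(n+2)$, which contradicts surjectivity.

Therefore $\phi$ is pseudo-Anosov. By Thurston's theorem [O], the interior of its mapping torus is hyperbolic of finite volume. ∎

**Proof of (ii).** By Proposition 8 and Lemmas 9 and 10, $M$ is a one-cusped hyperbolic manifold of finite volume. In particular $G$ is neither cyclic nor a nontrivial free product.

The Dehn filling, with its remaining cusp truncated, is a compact orientable manifold with torus boundary and fundamental group $G$. By the prime decomposition theorem and the Poincaré conjecture, it is irreducible. By Lemma 10, its interior is also hyperbolic of finite volume. Mostow–Prasad rigidity now shows that this interior is homeomorphic to $M$. ∎
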